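\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pquestion}{Question}

\numberwithin{equation}{section}

\begin{document}

\title[The CR Lichnerowicz conjecture without curvature]{An elementary proof that the CR Lichnerowicz conjecture fails in mixed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
 Case, Curry and Matveev proved that $S^1\times S^{2p+2q}$, $p,q\geq2$, carries infinitely many inequivalent non-flat CR structures of signature $(p,q)$ with an essential CR vector field, and they found a noncompact example of signature $(1,n-1)$.  We give a short proof of their theorem which uses no connection, curvature tensor or normal form.  Non-flatness follows by differentiating the defining equation along a complex submanifold, and inequivalence follows by comparing coefficients in one Laurent series.
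\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A flow of conformal transformations is \emph{essential} if it preserves no metric in the conformal class.  In Riemannian signature such flows exist only on Euclidean space and the round sphere.  This statement, known as the Lichnerowicz conjecture, is a theorem of Ferrand~\cite{Ferrand1971,Ferrand1996} and Obata~\cite{Obata1971}.

In CR geometry, contact forms play the role of metrics.  A \emph{CR vector field} on a nondegenerate CR manifold $(M^{2n+1},H,J)$ is one whose flow preserves $H$ and $J$.  It is \emph{essential} if its flow preserves no contact form with kernel $H$.  By work of Schoen~\cite{Schoen1995}, a strictly pseudoconvex manifold with such a vector field is a Heisenberg group or a standard sphere.

D'Ambra and Gromov~\cite{DAmbraGromov1991} asked whether a closed pseudo-Riemannian manifold with an essential conformal group must be conformally flat.  Frances~\cite{Frances2015} found counterexamples in every signature $(p,q)$ with $p,q\geq2$.  Case, Curry and Matveev~\cite{CaseCurryMatveev2018} then considered the corresponding CR problem:

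\begin{pquestion}
 \label{q:lichnerowicz}
 Does the existence of an essential CR vector field force a closed nondegenerate CR manifold to be flat?
\end{pquestion}

They showed that the answer is no, and that there are infinitely many counterexamples in each signature $(p,q)$ with $p,q\geq2$.  The purpose of this note is to prove their theorem by elementary means.

The examples are theirs, up to the choice of coordinates and weights.  Replacing a contact form by its negative exchanges $p$ and $q$, so we regard the signature as an unordered pair.  Let $1\leq p\leq q$ and $n=p+q$.  Write points of $\bC^{n+1}$ as $(w,z)$, where $z=(x,y,u)\in\bC^p\times\bC^p\times\bC^{q-p}$, and put
\begin{equation}
 \label{eqn:r}
 h(z,\bar z) := \sum_{j=1}^p (x_j\bar y_j+y_j\bar x_j) + \lv u\rv^2, \qquad r := \Imag w - h(z,\bar z) - \lv x_1\rv^4 .
\end{equation}
The hypersurface $M:=r^{-1}(0)$ is invariant under the dilations
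\begin{equation}
 \label{eqn:dilation}
 \delta_t(w,x,y,u) := \left(e^{4t}w,\, e^{t}x,\, e^{3t}y,\, e^{2t}u\right), \qquad t\in\bR .
\end{equation}
The noncompact example is $M$ itself.  The compact examples are the quotients $M_a$, $a>0$, of $M^\ast:=M\setminus\{0\}$ by the group generated by $\delta_a$.

\begin{thm}[Case--Curry--Matveev]
 \label{thm:main}
 If $p,q\geq2$, then $S^1\times S^{2p+2q}$ carries a family of pairwise inequivalent CR structures of signature $(p,q)$, indexed by $a\in(0,\infty)$, each of which is nowhere flat and has an essential CR vector field.  If $n\geq2$, then $\bR\times\bC^n$ carries a nowhere flat CR structure of signature $(1,n-1)$ with an essential CR vector field.
\end{thm}

The condition $n\geq2$ is implicit in~\cite{CaseCurryMatveev2018}, and is necessary by Schoen's theorem.

The work in Theorem~\ref{thm:main} lies in proving non-flatness and inequivalence.  In~\cite{CaseCurryMatveev2018}, non-flatness comes from Chern--Moser theory~\cite{ChernMoser1974} and a computation of the Tanaka--Webster curvature.  For inequivalence, the Chern tensor is used to single out a closed complex null geodesic in each quotient.  Pseudo-Einstein contact forms and the Schwarzian derivative are then used to give that geodesic a CR invariant projective structure, in the manner of Markowitz~\cite{Markowitz1981}.  Erickson~\cite{Erickson2022} and Aldape~\cite{Aldape2025} have extended the construction to many other parabolic geometries, by means of Cartan connections and harmonic curvature.

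Our proof of both properties rests on the fact that CR diffeomorphisms take holomorphic maps to holomorphic maps.  A flat CR manifold has a complex submanifold tangent to each null subspace, whereas a one-line computation shows that no complex submanifold of $M$ is a graph over the $x$-variables.  This gives non-flatness.  An equivalence from $M_a$ to $M_b$ takes the punctured $y_1$-axis to a holomorphic curve in $M^\ast$.  There is no need to know which curve this is: its Laurent series already shows that $a\leq b$.

Several ingredients have appeared before.  The hypersurface $M$ occurs in Kruglikov's study of submaximal symmetry~\cite{Kruglikov2016}.  The idea of forming a Hopf-type quotient by one homothety and letting a second homothety descend is due to Frances~\cite{Frances2015}.  The $y_1$-axis is the curve used in~\cite{CaseCurryMatveev2018}, and testing essentiality at a fixed point is standard; see~\cite{CaseCurryMatveev2018,Erickson2022}.  Bryant~\cite{Bryant1982} related the existence of holomorphic curves to flatness in signature $(1,n-1)$, and our sign argument is similar in spirit to the embedding obstruction of Huang and Zhang~\cite{HuangZhang2009}.  The Laurent series argument is the classical one for multiplicatively periodic functions on $\bC\setminus\{0\}$.  No result from these papers is needed below.

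Section~\ref{sec:flat} records the necessary condition for flatness, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{A necessary condition for flatness}
\label{sec:flat}

In this section we check that the null subspaces of a flat CR manifold are tangent to complex submanifolds.  We begin with the definitions.

On a hypersurface $\{\Imag w=F(z)\}\subset\bC^{n+1}$, the projection $(w,z)\mapsto z$ identifies each fiber of $T^{1,0}$ with $\bC^n$, and identifies the Levi form with the complex Hessian of $F$.  If $F$ is a nondegenerate hermitian form, the hypersurface is a \emph{hyperquadric}.  A CR manifold is \emph{flat near $m$} if some neighborhood of $m$ is CR diffeomorphic to an open subset of a hyperquadric.  A complex subspace of $T_m^{1,0}$ is \emph{null} if the Levi form vanishes on it.  CR diffeomorphisms preserve the Levi form up to a nonzero real factor, so they preserve null subspaces.

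A smooth map $g$ from an open subset of $\bC^k$ to a CR manifold is \emph{holomorphic} if $g_\ast$ takes $(1,0)$-vectors into $T^{1,0}$.  This property is preserved by composition with CR diffeomorphisms.  When the target is a real hypersurface in $\bC^{n+1}$, it says exactly that the components of $g$ satisfy the Cauchy--Riemann equations.

\begin{lem}
 \label{lem:flat}
 Suppose that a CR manifold is flat near $m$, and let $V\subset T_m^{1,0}$ be null.  Then there is a holomorphic map $g$ from a neighborhood of $0\in V$ into the manifold such that $g(0)=m$ and the differential of $g$ at $0$ is the inclusion of $V$.
\end{lem}

\begin{proof}
 The statement is local and CR invariant, so we may assume that $m=(w_0,z_0)$ lies on a hyperquadric $\{\Imag w=h(z,\bar z)\}$.  Regard $V$ as a subspace of $\bC^n$ on which $h$ vanishes.  The map $g(v):=\bigl(w_0+2ih(v,\bar z_0),\,z_0+v\bigr)$ takes values in the hyperquadric, because
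 \[ h(z_0+v,\bar z_0+\bar v) = h(z_0,\bar z_0) + 2\Real h(v,\bar z_0) = \Imag\bigl(w_0+2ih(v,\bar z_0)\bigr) \]
 for $v\in V$.  It is complex affine and has the required differential.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $1\leq p\leq q$, and define $M$ and $\delta_t$ by~\eqref{eqn:r} and~\eqref{eqn:dilation}.  The coordinates $(\Real w,z)$ identify $M$ with $\bR\times\bC^n$.  At a point $m=(w,x,y,u)$, the Levi form takes the value
\[ \sum_{j=1}^p(\xi_j\bar\eta_j+\eta_j\bar\xi_j) + \lv\nu\rv^2 + 4\lv x_1\rv^2\lv\xi_1\rv^2 \]
on $(\xi,\eta,\nu)\in\bC^p\times\bC^p\times\bC^{q-p}$.  This is $h$ with $\eta_1$ replaced by $\eta_1+2\lv x_1\rv^2\xi_1$.  Hence $M$ is nondegenerate of signature $(p,q)$, with contact form $\theta:=i\partial r\rv_M$, and
\[ V := \left\{ \eta_1=-2\lv x_1\rv^2\xi_1,\ \eta_2=\dotsb=\eta_p=0,\ \nu=0 \right\} \]
is a null subspace of $T^{1,0}_mM$ on which $\xi$ is a coordinate system.

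\emph{The manifold $M$ is nowhere flat.}  Suppose that $M$ is flat near $m$, and apply Lemma~\ref{lem:flat} to $V$.  The $x$-component of the resulting map has invertible differential at $0$, so we may use $x$ as the parameter.  We obtain holomorphic functions $w(x)$, $y(x)$, $u(x)$ on an open subset of $\bC^p$ such that
\[ \Imag w(x) = \sum_{j=1}^p\left(x_j\overline{y_j(x)}+y_j(x)\bar x_j\right) + \lv u(x)\rv^2 + \lv x_1\rv^4 . \]
Apply $\partial_{x_1}^2\partial_{\bar x_1}^2$.  This operator annihilates the left side and every term of the sum, leaving
\[ 0 = \lv\partial_{x_1}^2u\rv^2 + 4 , \]
which is absurd.

\emph{The quotient $M_a$ is diffeomorphic to $S^1\times S^{2n}$.}  Along each orbit of $\delta_t$ in $M^\ast=(\bR\times\bC^n)\setminus\{0\}$, the Euclidean norm increases from $0$ to $\infty$ with positive derivative.  Thus $(s,\omega)\mapsto\delta_s(\omega)$ is a diffeomorphism $\bR\times S^{2n}\to M^\ast$, under which $\delta_a$ becomes translation of $s$ by $a$.  It follows that $M_a\cong(\bR/a\bZ)\times S^{2n}$ and that $M^\ast$ is its universal cover.  Since $\delta_t$ is holomorphic and $r\circ\delta_t=e^{4t}r$, we have $\delta_t^\ast\theta=e^{4t}\theta$.  Therefore $M_a$ inherits a nowhere flat CR structure of signature $(p,q)$, with contact form $e^{-4s}\theta$.

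\emph{There are essential CR vector fields on $M$ and, if $p\geq2$, on $M_a$.}  Suppose that a flow $\psi_t$ on $M$ or $M^\ast$ satisfies $\psi_t^\ast\theta=e^{4t}\theta$ and has a fixed point $m_0$.  Then it preserves no contact form $f\theta$, since evaluating $\psi_t^\ast(f\theta)=f\theta$ at $m_0$ gives $f(m_0)=0$.  Taking $\psi_t=\delta_t$ and $m_0=0$ shows that the generator of $\delta_t$ is essential on $M$.  With $(p,q)=(1,n-1)$, this proves the second assertion of Theorem~\ref{thm:main}.

If $p\geq2$, let $\phi_t$ act as $\delta_t$ on all coordinates other than $x_2$ and $y_2$, and by $(x_2,y_2)\mapsto(x_2,e^{4t}y_2)$ on those two.  Then $r\circ\phi_t=e^{4t}r$, so $\phi_t^\ast\theta=e^{4t}\theta$.  Also, $\phi_t$ fixes the point of $M^\ast$ whose only nonzero coordinate is $x_2=1$.  Hence $\phi_t$ preserves no contact form on $M^\ast$.  It commutes with $\delta_a$ and so descends to a CR flow on $M_a$.  This flow is essential, because an invariant contact form on $M_a$ would lift to one on $M^\ast$.

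\emph{The manifolds $M_a$ are pairwise inequivalent.}  A CR diffeomorphism $M_a\to M_b$ lifts to a CR diffeomorphism $\Phi$ of the universal cover $M^\ast$.  The lift conjugates one infinite cyclic deck group onto the other, so $\Phi\circ\delta_a=\delta_{\pm b}\circ\Phi$.  For $\zeta\in\bC\setminus\{0\}$, let $\gamma(\zeta)\in M^\ast$ be the point whose only nonzero coordinate is $y_1=\zeta$.  Then $g:=\Phi\circ\gamma$ is an injective holomorphic map $\bC\setminus\{0\}\to M\subset\bC^{n+1}$, and
\[ g(e^{3a}\zeta) = \Phi\bigl(\delta_a\gamma(\zeta)\bigr) = \delta_{\pm b}\,g(\zeta) . \]
If the $z$-components of $g$ were all constant, then $\Imag w$, and hence $w$, would be constant along $g$, contrary to injectivity.  So some $z$-component $f(\zeta)=\sum_{k\in\bZ}c_k\zeta^k$ has $c_k\neq0$ for some $k\neq0$.  By~\eqref{eqn:dilation}, we have $f(e^{3a}\zeta)=e^{\pm\ell b}f(\zeta)$ for some $\ell\in\{1,2,3\}$.  Comparing the coefficients of $\zeta^k$ gives $3ak=\pm\ell b$, whence
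\[ 3a \leq 3a\lv k\rv = \ell b \leq 3b . \]
The same argument applied to the inverse diffeomorphism gives $b\leq a$.  Thus $a=b$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
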